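# Trace expansions for spectral boundary conditions from two geometric series

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Grubb's theorem on resolvent and heat trace expansions for Laplace-type operators with spectral boundary conditions, including the residue formula for the leading logarithmic term. The problem reduces to inverting one operator $\mu+V(\mu)$ on the boundary. One geometric series expands the inverse at frequencies $|\xi|\ll|\mu|$, and another expands it at frequencies $|\xi|\gg1$. We cut the trace at $|\xi|\approx|\mu|^{1/2}$. The result cannot depend on the cut, and this gives the expansion and all its logarithmic coefficients at once. We need neither a weakly parametric calculus nor Grubb's commutation hypothesis.

## 1. Statement and context

Let $X$ be a compact $n$-manifold with boundary $X'$, carrying a smooth density and a hermitian bundle $E$. Let $P$ be a second-order differential operator in $E$ with positive definite principal symbol. On a collar, with $x\in X'$ and normal variable $y\ge0$, assume
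$$P=-\partial_y^2+P'+yP_2+P_1 .$$
Here $P'$ is a nonnegative selfadjoint elliptic second-order differential operator on $X'$, and $P_j$ is a differential operator of order $j$.

Let $\Pi_1$ be a classical pseudodifferential idempotent of order $0$ on $X'$, let $\Pi_2=I-\Pi_1$, and let $B$ be classical of order $1$. Put $\gamma_ju=\partial_y^ju|_{X'}$, and let $\mathcal P$ be $P$ with domain
$$\{u\in H^2:\ \Pi_1\gamma_0u=0,\quad \Pi_2(\gamma_1u+B\gamma_0u)=0\}.$$
Write $p',\pi_j,b$ for the principal symbols, $\lambda=-\mu^2$, and $\kappa=(p'+\mu^2)^{1/2}$. Our hypothesis is that, for some $0<\theta\le\pi/2$:

**(E)** *The map $\pi_2(\kappa-b)\pi_2$ is invertible on the range of $\pi_2$ whenever $\xi\neq0$ and either $\mu=0$ or $|\arg\mu|<\theta$.*

Grubb [G03, Assumptions 2.4 and 2.7] assumes that $\pi_1$ commutes with $p'$ and that $\kappa-\pi_2b\pi_2$ is invertible. The map in (E) is then a direct summand of $\kappa-\pi_2b\pi_2$, so her assumptions imply (E).

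Fix any $0<\theta'<\theta$ and put $\Sigma=\{|\arg\mu|\le\theta'\}\cup\{0\}$. Asymptotics in $\mu$ are uniform as $\mu\to\infty$ in $\Sigma$. As in [G03], a coefficient is *local* if it is an integral of expressions computed in charts from finitely many homogeneous symbol terms of the data and their derivatives. The noncommutative residue $\operatorname{res}$ and the finite part $\operatorname{fp}$ are recalled in (3).

**Theorem.** *Assume* (E).

**(a)** *For large $\mu\in\Sigma$, the resolvent $R=(\mathcal P-\lambda)^{-1}$ exists, has norm $O(|\lambda|^{-1})$, and is given by* (10).

**(b)** *Let $F$ be a differential operator of order $q$, let $2m>n+q$, and put $s_k=m+(k-q)/2$. Then $FR^m$ is trace class and*
$$\operatorname{Tr}FR^m\sim\sum_{-n\le k<0}\tilde a_k(-\lambda)^{-s_k}+\sum_{k\ge0}\big(\tilde a_k'\log(-\lambda)+\tilde a_k''\big)(-\lambda)^{-s_k}.\tag{1}$$
*The $\tilde a_k$ and $\tilde a_k'$ are local, and $\tilde a_{-n}=0$ if $q$ is odd. If $F$ is tangential on the collar and $0\le k<q$, then $\tilde a_k'=0$ and $\tilde a_k''$ is local.*

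**(c)** *There are classical operators $U_k$ of order $k$ on $X'$, polynomial in $\Pi_2$, $B$ and differential operators, such that*
$$\tilde a_k'=\frac12\binom{s_k-1}{m-1}\operatorname{res}U_k,\qquad \tilde a_k''=\binom{s_k-1}{m-1}\operatorname{fp}U_k+\text{a local term}.\tag{2}$$
*For $k=0$, the local term involves only the first $n$ homogeneous terms of the symbol of $\Pi_2$, and*
$$U_0=\tfrac12(-1)^qF_q\Pi_2,$$
*where $F_q$ is the coefficient of $\partial_y^q$ in $F$ at $y=0$. In particular, $\tilde a_0'=\frac14\operatorname{res}(\varphi\Pi_2)$ when $F=\varphi$ is a bundle morphism, and $\tilde a_0'=0$ when $F=I$.*

**(d)** *Put*
$$(a_k,\ a_k',\ a_k'')=\frac{\Gamma(m)}{\Gamma(s_k)}\Big(\tilde a_k,\ \tilde a_k',\ \tilde a_k''+\frac{\Gamma'(s_k)}{\Gamma(s_k)}\tilde a_k'\Big).$$
*If $\theta>\pi/4$, the heat operator exists, and as $t\to0+$*
$$\operatorname{Tr}Fe^{-t\mathcal P}\sim\sum_{-n\le k<0}a_kt^{(k-q)/2}+\sum_{k\ge0}(-a_k'\log t+a_k'')\,t^{(k-q)/2}.$$
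*For any $\theta$, the function $\Gamma(s)\operatorname{Tr}F\mathcal P^{-s}$ extends meromorphically to $\mathbb C$, with principal parts*
$$\sum_{-n\le k<0}\frac{a_k}{s+\frac{k-q}2}+\sum_{k\ge0}\Big(\frac{a'_k}{(s+\frac{k-q}2)^2}+\frac{a''_k}{s+\frac{k-q}2}\Big)-\sum_{j\ge0}\frac{\operatorname{Tr}F(-\mathcal P)^j\Pi_0}{j!\,(s+j)}.$$
*Here $\Pi_0$ is the Riesz projection at $0$, and $\mathcal P^{-s}$ is zero on its range. In particular, $\operatorname{Tr}\mathcal P^{-s}$ is regular at $s=0$.*

### Previous results

Grubb and Seeley [GS95] obtained complete expansions for the Atiyah–Patodi–Singer condition. Grubb [G99] extended them to all well-posed conditions for Dirac-type operators.

Under the commutation hypothesis, the Theorem is the main result of [G03]: see Theorems 2.10 and 2.13, Section 3, and Theorems 4.2, 4.3 and 4.5 there, and the survey [G05]. The $\Gamma'$ term in (d) is a correction from [G06]. The proof in [G03] uses:

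- the weakly parametric calculus and trace theorem of [GS95];
- its extension to Poisson, trace and singular Green operators [G01];
- inversion in the finite-regularity calculus of [G96], followed by the spectral invariance theorem of [G99];
- a delicate estimate for $[(P'-\lambda)^{1/2},\Pi_1]$, and a separate analysis of the leading logarithmic term.

The most recent alternative we know is Seiler's [Se24], which builds on [Se18]. It treats more general problems with projection conditions. It first constructs a new Boutet de Monvel-type algebra with three principal symbols, which takes about fifty pages.

### What is new

The contribution is the proof, which uses none of these tools. Expansions at low and at high frequency already occur in [GS95] and [Se18]. There they are built jointly into a symbol class, so that remainders of one expansion admit the other. We show that the two can be proved separately, with only size estimates on their remainders (Lemma 3). Each then follows from a geometric series in the ordinary calculus (Lemma 4), and the residue formula comes from the first term of one of them.

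Several ingredients are borrowed. The reduction to the Dirichlet-to-Neumann operator is as in [G03]. Moving a trace to the boundary by cyclicity occurs in [GS95] and [G03, (4.6)]. Completing $\Pi A\Pi$ on the complementary range is a standard device for Toeplitz-type operators; compare [Se24]. Splitting an integral at an intermediate scale is the classical method of matched asymptotics [Hi].

We put $d=n-1$ and assume $d\ge1$. (If $n=1$, operators on $X'$ are matrices, and the series (8) alone does the work of Lemmas 3 and 4.)

## 2. Classical tools

**The ordinary calculus** [Hö, §18.1]. Let $\Psi^l$ be the Fréchet space of pseudodifferential operators of order $l$ and type $(1,0)$ on $X'$. For a family $T=T(\mu)$, defined for large $\mu\in\Sigma$, write
$$T=O_l(|\mu|^a)\quad\text{if } |\mu|^{-a}T \text{ is bounded in }\Psi^l .$$
We use Sobolev boundedness and the formulas for composition and change of chart. Their remainders depend continuously on the symbols, so they hold uniformly for bounded families.

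The *symbol* of $T$ in a chart is $\tau(x,\xi)=e^{-ix\xi}T(\psi e^{ix\xi})$. Here $\psi$ is a cutoff, and $x$ stays in a compact set near which $\psi=1$. Fix a finite atlas, a partition of unity $\phi_i$, and cutoffs $\psi_i$ equal to $1$ near $\operatorname{supp}\phi_i$. Put
$$\operatorname{Op}(a)=\sum_i\phi_i\,a(x,D)\,\psi_i,\qquad [T](\xi)=(2\pi)^{-d}\sum_i\int\phi_i(x)\operatorname{tr}\tau^{(i)}(x,\xi)\,dx .$$
If $T$ has order $<-d$, its trace on any Sobolev space is $\int[T]\,d\xi$. If $T$ is classical of integer order, integrating its homogeneous terms gives
$$\int_{|\xi|<r}[T]\,d\xi\sim\operatorname{fp}T+\operatorname{res}T\,\log r+\sum_{i\ne0}\alpha_ir^i\qquad(r\to\infty),\tag{3}$$
with finitely many positive powers. This defines the finite part, which depends on the atlas, and the noncommutative residue.

We quote three classical results.

**(D1)** [AV] For large $\mu\in\Sigma$ and every integer $s\ge0$, the Dirichlet problem
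$$(P-\lambda,\gamma_0):H^{s+2}(X)\to H^s(X)\oplus H^{s+3/2}(X')$$
is invertible. Its inverse $(R_D,K)$ has polynomially bounded norm, and $|\mu|^2\|R_Df\|_0+\|R_Df\|_2\le C\|f\|_0$. By the trace inequality, $\|\gamma_1R_Df\|_0\le C|\mu|^{-1/2}\|f\|_0$.

**(D2)** [S69, Gr] For $2m>n+q$, one has $\operatorname{Tr}FR_D^m\sim\sum_{k\ge-n}\delta_k(-\lambda)^{-s_k}$ with local $\delta_k$. In terms of principal symbols, $\delta_{-n}=(2\pi)^{-n}\int_{T^*X}\operatorname{tr}\big(\sigma_F(\sigma_P+1)^{-m}\big)$.

**(W)** [W] The residue of a classical pseudodifferential idempotent is zero. As in [G03], this serves only to pass from the residue formula to $\tilde a_0'=0$ for $F=I$.

Call a family $W$ *regular of order $\nu$* if it is classical with $\mu$ as an extra covariable. This means that its kernel off the diagonal is $O(|\mu|^{-\infty})$ in $C^\infty$, and that its symbols satisfy
$$\Big|\partial_x^\beta\partial_\xi^\alpha\Big(w-\sum_{j<N}w_j\Big)\Big|\le C(|\xi|+|\mu|)^{\nu-N-|\alpha|}\tag{4}$$
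for all $N,\alpha,\beta$. Here $w_j$ is smooth for $(\xi,\mu)\ne0$, homogeneous of degree $\nu-j$ in $(\xi,\mu)$, and holomorphic in $\mu$. Put
$$\Lambda=-\gamma_1K,\qquad W_F=\gamma_1R_DFK .$$
The next lemma is also classical and does not involve $\Pi_1$ or $B$. We include its proof, which is Seeley's construction [S69].

**Lemma 1.** *The family $\Lambda$ is regular of order $1$, with leading term $\kappa$. For $i,j\ge0$, the family $\gamma_1R_D^{i+1}FR_D^jK$ is regular of order $q-1-2i-2j$. All their homogeneous terms are computed locally. The leading term of $W_F$ equals $(-\mu)^qF_q/(2\mu)$ at $\xi=0$. If $F$ is tangential, then $\|FKg\|_0\le C|\mu|^{-1/2}\|g\|_q$.*

*Proof.* In a chart, a *profile of degree $l$* is a matrix function $k(x,y,\xi,\mu)$, smooth for $y\ge0$ and $(\xi,\mu)\neq0$ and holomorphic in $\mu$, such that $k(x,y/t,t\xi,t\mu)=t^lk(x,y,\xi,\mu)$ for $t>0$ and, for some $c>0$,
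$$|\partial_y^a\partial_x^\beta\partial_\xi^\alpha k|\le C(|\xi|+|\mu|)^{l+a-|\alpha|}e^{-cy(|\xi|+|\mu|)}.$$
Fix cutoffs $\psi(x)$ and $\psi'(x,y)$, with $\psi'=1$ near $\operatorname{supp}\psi\times\{0\}$. A profile defines the operator $\psi'k(x,y,D_x,\mu)\psi$. A *layer of degree $l$* is a family asymptotic to a series of these operators, of degrees $l,l-1,\dots$. That is, for every $L$, long enough partial sums approximate it to within $O(|\mu|^{-L})$ as maps $H^{-L}(X')\to H^L(X)$.

A differential operator of order $q$ raises the degree of a layer by at most $q$. Indeed, expand its coefficients in powers of $y$. A derivative raises the degree by at most one, and a factor $y$ lowers it by one. Terms with a derivative of $\psi'$ are negligible, by decay in $y$ or integration by parts in $\xi$.

In particular, $P+\mu^2$ acts on profiles as $-\partial_y^2+\kappa^2$, plus terms raising the degree by at most one. For a profile $h$ of degree $l$, the problem $(-\partial_y^2+\kappa^2)k=h$, $k|_{y=0}=0$ is solved by the following profile of degree $l-2$:
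$$k=\frac1{2\kappa}\int_0^\infty\big(e^{-|y-y'|\kappa}-e^{-(y+y')\kappa}\big)h(y')\,dy',\qquad \partial_yk|_{y=0}=\int_0^\infty e^{-y'\kappa}h(y')\,dy'.$$
Solve degree by degree and estimate the error by (D1). This shows that $R_D$ maps layers of degree $l$ to layers of degree $l-2$.

Let $J$ have profile $e^{-y\kappa}$. Then $\gamma_0J=\psi$, and $(P+\mu^2)J$ has degree $1$. So $K\psi=J-R_D(P+\mu^2)J$ is a layer with leading profile $e^{-y\kappa}$. Applying $\gamma_1$ to a layer of degree $l$ with profiles $k_j$ gives (4), with $\nu=l+1$ and $w_j=\partial_yk_j|_{y=0}$. This proves regularity and locality. At $\xi=0$ we have $\kappa=\mu$, so the leading term of $W_F$ there is $\int_0^\infty e^{-y\mu}F_q\partial_y^qe^{-y\mu}\,dy$.

Finally, for fixed $y$, a profile of degree $\le0$ is $O(e^{-cy|\mu|})$ in the symbol space $S^0$. The same bound holds for its operator on $H^q$. Squaring and integrating in $y$ gives the last estimate. ∎

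## 3. Two expansions and how to match them

Let $\mathcal F^N$ consist of finite sums of families $O_l(|\mu|^{-l})$ with $l\ge N$. Clearly $\mathcal F^N\mathcal F^{N'}\subset\mathcal F^{N+N'}$.

Call a homogeneous function $\tau(x,\xi,\mu)$ of $(\xi,\mu)$ *tame* if it is smooth for $\xi\ne0$, $\mu\in\Sigma$ and has at most a pole at $\xi=0$ in polar coordinates. This means that, for some integer $L$, the function $r^L\tau(x,r\eta,\mu)$ is smooth up to $r=0$ when $|\eta|=|\mu|=1$.

**Definition.** Let $\nu\in\mathbb Z$.

- $T$ has a *low-frequency expansion of degree $\nu$* if there are fixed classical operators $T_k$ of order $k$ such that
$$\mu^{-\nu}T-\sum_{0\le k<N}\mu^{-k}T_k\in\mathcal F^N\quad\text{for all }N.$$
- $T$ has a *high-frequency expansion of degree $\nu$ and loss $\ell\ge0$* if $T=O_\nu(|\mu|^\ell)$ and, in each chart, there are tame $\tau_j$ of degree $\nu-j$ such that
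$$\Big|\partial_x^\beta\partial_\xi^\alpha\Big(\tau-\sum_{0\le j<N}\tau_j\Big)\Big|\le C|\mu|^\ell|\xi|^{\nu-N-|\alpha|}$$
for all $N,\alpha,\beta$ and all $\xi$ outside a fixed ball.

A family with both expansions is *admissible of degree $\nu$*. No compatibility between the two is required.

**Lemma 2.**

(i) *Each kind of expansion is preserved by sums and products. In a product, degrees and losses add.*

(ii) *A fixed classical operator of integer order $\nu\ge0$ is admissible of degree $\nu$, with loss $0$.*

(iii) *A regular family $W$ of order $\nu$ is admissible of degree $\nu$, with loss $\max(\nu,0)$. Its coefficients $W_k$ are locally computed differential operators, and $W_0=w_0(x,0,1)$.*

*Proof.* (i) For low frequencies, multiply the two series. For high frequencies, use the composition formula: tame functions are closed under products and derivatives. They are also closed under linear substitutions in $\xi$, so changes of chart preserve high-frequency expansions too.

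(ii) Take $T_\nu=T$ and all other $T_k=0$, and use the classical symbol expansion.

(iii) The high-frequency expansion follows from (4), since $|\xi|\le|\xi|+|\mu|\le2|\mu||\xi|$ for $|\xi|,|\mu|\ge1$. For the other expansion it suffices to treat $N\ge\max(\nu,0)$. Put
$$\varrho=w-\sum_{j+|\alpha|<N}\partial_\xi^\alpha w_j(x,0,\mu)\,\xi^\alpha/\alpha! .$$
By (4), $\partial_\xi^\alpha\varrho=O(|\mu|^{\nu-N}\langle\xi\rangle^{N-|\alpha|})$ for $|\alpha|\ge N$. Also by (4), $\partial_\xi^\alpha\varrho|_{\xi=0}=O(|\mu|^{\nu-N})$ for $|\alpha|<N$. The same bounds hold for $x$-derivatives. Integrating from $\xi=0$ shows that $\varrho=O(|\mu|^{\nu-N})$ in $S^N$.

By homogeneity and holomorphy, $\partial_\xi^\alpha w_j(x,0,\mu)=\mu^{\nu-j-|\alpha|}\partial_\xi^\alpha w_j(x,0,1)$. Hence
$$W=\sum_{k<N}\mu^{\nu-k}W_k+O_N(|\mu|^{\nu-N}),\tag{5}$$
with $W_k$ as claimed. ∎

Let $T$ be admissible of degree $\nu<-d$. Define $[T]_j$ like $[T]$, with $\tau_j$ in place of $\tau$. By tameness and Taylor's formula in the radial variable, uniformly for $\omega\in\Sigma$ with $|\omega|=1$,
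$$\int_{|\xi|>\varepsilon}[T]_j(\xi,\omega)\,d\xi\sim c_j(\omega)+c_j'(\omega)\log\varepsilon+\sum_{i\ne0}\beta_{ij}(\omega)\varepsilon^i\qquad(\varepsilon\to0),\tag{6}$$
with finitely many negative powers.

**Lemma 3 (matching).** *If $T$ is admissible of degree $\nu<-d$ and $\operatorname{Tr}T$ is holomorphic in $\mu$, then*
$$\operatorname{Tr}T\sim\sum_{j\ge0}c_j(1)\,\mu^{\nu+d-j}+\sum_{k\ge0}\big(\operatorname{res}T_k\,\log\mu+\operatorname{fp}T_k\big)\mu^{\nu-k}.$$

*Proof.* Write $\mu=\rho\omega$ with $\rho=|\mu|$. Cut $\int[T]\,d\xi$ at the radius $r=t\rho^{1/2}$, where $1\le t\le2$, and put $\varepsilon=r/\rho$. Use the low-frequency expansion inside and the high-frequency expansion outside:
$$\int_{|\xi|<r}[T]\,d\xi=\sum_{k<N}\mu^{\nu-k}\int_{|\xi|<r}[T_k]\,d\xi+O\big(\rho^{\nu+(d-N)/2}\big),$$
$$\int_{|\xi|>r}[T]\,d\xi=\sum_{j<N}\rho^{\nu+d-j}\int_{|\xi|>\varepsilon}[T]_j(\xi,\omega)\,d\xi+O\big(\rho^{\ell+(\nu+d-N)/2}\big).$$
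Given $L$, choose $N$ so that both errors are $O(\rho^{-L})$.

Both $1/r$ and $\varepsilon$ are comparable to $\rho^{-1/2}$, so finitely many terms of (3) and (6) give the same accuracy. Insert them and write $\log r=\log\rho+\log\varepsilon$. Uniformly in $t$, we obtain
$$\operatorname{Tr}T=\Phi+\Phi_*\log\varepsilon+\sum_{0<|i|\le I}\Phi_i\,t^i+O(\rho^{-L}),$$
where $\Phi,\Phi_*,\Phi_i$ depend only on $\mu$, and
$$\Phi=\sum_{j<N}c_j(\omega)\rho^{\nu+d-j}+\sum_{k<N}(\operatorname{res}T_k\,\log\rho+\operatorname{fp}T_k)\mu^{\nu-k}.$$

Now $\operatorname{Tr}T$ does not depend on $t$, and $\log\varepsilon=\log t-\frac12\log\rho$. The functions $1,\log t,t^i$ are linearly independent on $[1,2]$, and all norms on their finite-dimensional span are equivalent. So $\Phi_*$ and every $\Phi_i$ are $O(\rho^{-L})$. Therefore $\operatorname{Tr}T=\Phi+O(\rho^{-L}\log\rho)$. For $\mu>0$ this is the claim.

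For complex $\mu$, let $h=\operatorname{Tr}T-\sum_{k<N}\operatorname{res}T_k\,\mu^{\nu-k}\log\mu$. This function is holomorphic. Up to the error, it is a sum of positively homogeneous functions of distinct integer degrees. The top one, of degree $l$ say, is the locally uniform limit of $t^{-l}h(t\mu)$ as $t\to\infty$. So it is holomorphic, and hence a constant times $\mu^l$. Subtract it and repeat. The constants are those found on the positive axis. ∎

## 4. Inverting the boundary operator

Fix a metric on $X'$ and a classical operator $Q$ with principal symbol $|\xi|I$. Put
$$S=\Pi_2(\Lambda-B)\Pi_2+\Pi_1(\mu+Q)\Pi_1 .$$
This operator commutes with $\Pi_1$ and $\Pi_2$. Moreover $S=\mu+V$, where
$$V=\Pi_2(\Lambda-\mu-B)\Pi_2+\Pi_1Q\Pi_1 .$$
The key fact is that $V$ stays bounded in $\Psi^1$, so $S$ can be inverted like an ordinary resolvent.

**Lemma 4.** *For large $\mu\in\Sigma$, the operator $S$ is invertible, and $S^{-1}$ is both $O_{-1}(1)$ and $O_0(|\mu|^{-1})$. It is admissible of degree $-1$, with $(S^{-1})_0=I$.*

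*Proof.* **The operator $V$.** The symbol of $\Lambda-\mu$ is $\kappa-\mu$ plus a symbol satisfying (4) with $\nu=0$. The function $\kappa-\mu$ vanishes at $\xi=0$, and its first $\xi$-derivatives are bounded in $S^0$. So it is bounded in $S^1$. By Lemma 2, $V$ is therefore admissible of degree $1$ with loss $0$. Its low-frequency coefficient $V_0$ vanishes, and its leading high-frequency term is
$$v=\pi_2(\kappa-\mu-b)\pi_2+|\xi|\pi_1 .$$

**A parametrix.** The function $\mu+v$ is smooth in polar coordinates and equals $\mu$ at $\xi=0$. By (E), it is invertible for all $(\xi,\mu)\ne0$ with $\mu\in\Sigma$. So its inverse is tame and, by compactness, $O((|\xi|+|\mu|)^{-1})$.

Let $\chi$ be a cutoff vanishing near $\xi=0$ and equal to $1$ for $|\xi|\ge1$. Since $v$ is bounded for $|\xi|\le1$, the symbol $z=(\mu+\chi v)^{-1}$ exists for large $\mu$ and obeys the same bound. As $\chi v$ is bounded in $S^1$, differentiation gives
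$$|\partial_x^\beta\partial_\xi^\alpha z|\le C(|\xi|+|\mu|)^{-1}\langle\xi\rangle^{-|\alpha|}.$$
Thus $Z=\operatorname{Op}(z)$ is both $O_{-1}(1)$ and $O_0(|\mu|^{-1})$. Consider the error
$$\Theta=I-SZ=\operatorname{Op}(\chi vz)-VZ .$$
Since $V-\operatorname{Op}(\chi v)=O_0(1)$, the leading terms cancel in the composition formula. Hence
$$\Theta=O_{-1}(1)\qquad\text{and}\qquad\Theta=O_0(|\mu|^{-1}).\tag{7}$$
For $|\xi|\ge1$, both $z$ and $\chi vz$ equal tame functions. So $Z$ and $\Theta$ have high-frequency expansions of degree $-1$ and loss $0$.

**The inverse.** By (7), $\|\Theta\|_{L^2\to L^2}\le\frac12$ for large $\mu$. In the identity
$$(I-\Theta)^{-1}=\sum_{j<2N}\Theta^j+\Theta^N(I-\Theta)^{-1}\Theta^N,$$
the last term is uniformly bounded from $H^{-N}$ to $H^N$. For large $N$, this controls any given seminorm of $\Psi^0$. So $(I-\Theta)^{-1}=O_0(1)$, and $Z(I-\Theta)^{-1}$ is a right inverse of $S$ with the stated bounds. The same argument with $I-ZS$ gives a left inverse.

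**The two series.** For every $N$,
$$\mu S^{-1}=\sum_{k<N}(-V/\mu)^k+\mu S^{-1}(-V/\mu)^N,\tag{8}$$
$$S^{-1}=\sum_{j<N}Z\Theta^j+S^{-1}\Theta^N.\tag{9}$$
In (8), the $k$th term has a low-frequency expansion starting at $\mu^{-k}$, because $V_0=0$. The remainder is $O_N(|\mu|^{-N})$. In (9), the $j$th term has a high-frequency expansion of degree $-1-j$ and loss $0$. The remainder is $O_{-1-N}(1)$. Thus (8) gives the low-frequency expansion of $S^{-1}$, and (9) gives the high-frequency one. ∎

## 5. Proof of the Theorem

Put $M=\Pi_2S^{-1}$. This family is admissible of degree $-1$, with $M_0=\Pi_2$. It does not depend on $Q$.

**(a)** The solutions $u\in H^2$ of $(P-\lambda)u=f$ are $u=R_Df+Kg$, with $g=\gamma_0u\in H^{3/2}$. Since $\gamma_1u=\gamma_1R_Df-\Lambda g$, the boundary conditions read
$$\Pi_1g=0,\qquad\Pi_2(\Lambda-B)g=\Pi_2\gamma_1R_Df .$$
As $S$ is invertible and commutes with $\Pi_1$, they are equivalent to $Sg=\Pi_2\gamma_1R_Df$. Hence
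$$R=R_D+KM\gamma_1R_D .\tag{10}$$
The $L^2$ operator norms of $K$, $M$ and $\gamma_1R_D$ are $O(|\mu|^{-1/2})$, $O(|\mu|^{-1})$ and $O(|\mu|^{-1/2})$, by Lemma 1, Lemma 4 and (D1). So $\|R\|=O(|\mu|^{-2})$.

**(b) and (c).** By (10), $R$ maps $H^s$ to $H^{s+2}$ for integers $s\ge0$, holomorphically in $\mu$. So $FR^m$ maps $L^2$ to $H^{2m-q}$ and is trace class, with holomorphic trace.

*Reduction to the boundary.* Differentiating the defining equations gives
$$\partial_\lambda R_D=R_D^2,\qquad\partial_\lambda K=R_DK,\qquad\partial_\lambda\Lambda=-W_I,\qquad\partial_\lambda M=MW_IM.\tag{11}$$
We have $R^m=\partial_\lambda^{m-1}R/(m-1)!$. By Leibniz' rule, $F(R^m-R_D^m)$ is therefore a linear combination of the operators
$$\big(FR_D^iK\,\partial_\lambda^jM\big)\big(\gamma_1R_D^{l+1}\big),\qquad i+j+l=m-1 .$$
The right factor is bounded from $L^2(X)$ to $H^{2l+1/2}(X')$. The left factor maps that space into $H^{2m-q}(X)$, so it is trace class into $L^2(X)$. We may therefore exchange the factors under the trace. Summing again gives
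$$\operatorname{Tr}FR^m=\operatorname{Tr}FR_D^m+\operatorname{Tr}T,\qquad T=\frac{\partial_\lambda^{m-1}}{(m-1)!}\big(W_FM\big).$$

*The expansion.* By (11) and Lemmas 1, 2 and 4, the family $W_FM$ is admissible of degree $q-2$, and each $\partial_\lambda$ lowers the degree by $2$. So $T$ is admissible of degree $q-2m<-d$. Now (D2) and Lemma 3 give (1), with
$$\tilde a_k=\delta_k+c_{k+d}(1),\qquad \tilde a_k'=\tfrac12\operatorname{res}T_k,\qquad\tilde a_k''=\delta_k+c_{k+d}(1)+\operatorname{fp}T_k,$$
where $c_{-1}=0$. In particular $\tilde a_{-n}=\delta_{-n}$. This vanishes for odd $q$, because its integrand is then odd.

By (9) and the composition formula, $c_j(1)$ is computed locally from the first $j+1$ homogeneous terms of $\Pi_2$, $B$ and the regular families. For $k=0$ we need $j=d$, that is, the first $n$ terms.

*The operators $U_k$.* Let $U_k$ be the low-frequency coefficients of $W_FM$. By (8), they are found by inserting (5) into the formal series
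$$W_F\,\Pi_2\sum_{j\ge0}\mu^{-1-j}\big((\mu+B-\Lambda)\Pi_2\big)^j=\sum_{k\ge0}\mu^{q-2-k}U_k .$$
So they are polynomials in $\Pi_2$, $B$ and locally computed differential operators, and their residues are local. Lemmas 1 and 2(iii) give $U_0=\frac12(-1)^qF_q\Pi_2$.

For a fixed smooth $g$, we have an ordinary asymptotic expansion
$$W_FMg\sim\sum_k\mu^{q-2-k}U_kg$$
of an $L^2$-valued holomorphic function. By Cauchy's estimates it may be differentiated term by term. This gives $T_k=\binom{s_k-1}{m-1}U_k$, and hence (2).

If $F$ is tangential, then (D1) and Lemmas 1 and 4 give $\|W_FMg\|_0\le C|\mu|^{-1}\|Mg\|_q=O(|\mu|^{-2})$. So $U_k=0$ for $k<q$, which proves the last assertion of (b).

For $F=\varphi$, formula (2) reads $\tilde a_0'=\frac14\operatorname{res}(\varphi\Pi_2)$. For $\varphi=I$ this is zero by (W).

**(d)** This is the usual transformation of (1); see [GS96, G06]. By (a) and the resolvent identity, $FR^m$ is bounded in trace norm for large $\mu\in\Sigma$. If $\theta>\pi/4$, then $\mathcal P$ is sectorial by (a), and
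$$\operatorname{Tr}Fe^{-t\mathcal P}=\Gamma(m)\,t^{1-m}\frac i{2\pi}\int e^{-t\lambda}\operatorname{Tr}FR^m\,d\lambda .$$
The contour surrounds the spectrum and consists of two rays and an arc of radius $1/t$. Insert (1), and use Hankel's formula $\frac i{2\pi}\int e^{-t\lambda}(-\lambda)^{-s}d\lambda=t^{s-1}/\Gamma(s)$ and its $s$-derivative. A remainder $O(|\lambda|^{-L})$ contributes $O(t^{L-m})$. This gives the heat expansion.

For the zeta function, split off the finitely many eigenvalues in $(-\infty,0]$, which contribute a rational function to $\operatorname{Tr}FR^m$. On the complementary subspace,
$$\Gamma(s)\operatorname{Tr}F\mathcal P^{-s}=\frac{\Gamma(m)}{\Gamma(m-s)}\int_0^\infty u^{m-s-1}\operatorname{Tr}F(\mathcal P+u)^{-m}\,du .$$
Integrating the expansion term by term over $u\ge1$, and restoring the negative eigenvalues, gives the stated principal parts. For $F=I$ the double pole at $0$ is absent, so division by $\Gamma(s)$ leaves a function regular there. ∎

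**Remark 1 (the nonlocal term).** The family $(P'-\lambda)^{-m}$ is regular of order $-2m$, with leading term $(p'+\mu^2)^{-m}$ [Sh, §§9, 11]. So Lemma 3 applies to $U_0(P'-\lambda)^{-m}$, whose leading low-frequency coefficient is $U_0$. Thus $\operatorname{fp}U_0$ is the coefficient of $(-\lambda)^{-m}$ in $\operatorname{Tr}U_0(P'-\lambda)^{-m}$, up to a local term involving the first $n$ homogeneous terms of $U_0$. This is the form in which [G03, Theorem 4.2] describes $\tilde a_0''$.

**Remark 2 (Grubb's symbol classes).** Theorem 2.10 of [G03] also records the symbol classes of the factors of the resolvent. We have not needed them, but they can be read off from Lemma 4.

Put $h=1/\mu$. The class $S^{l,0,0}$ is defined by $\partial_h^jT=O_{l+j}(1)$ for all $j$. By (5) and Cauchy's estimates, $V\in S^{1,0,0}$ and $\partial_h^j(hV)=O_j(1)$ for $j\ge1$. Differentiating $\mu S^{-1}=(I+hV)^{-1}$ then gives $\mu S^{-1}\in S^{0,0,0}$ and $S^{-1}\in S^{-1,0,0}$. Together these say that $S^{-1}\in S^{0,0,-1}$. The same argument applies to $z$, so $\Theta\in S^{-1,0,0}$ and the remainder in (9) lies in $S^{-N,0,-1}$.

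Write $R_D=\widetilde R_+-K\gamma_0\widetilde R_+$, where $\widetilde R_+$ is the truncated resolvent of an extension of $P$ to a closed manifold. Then (10) is the formula of that theorem, with $S_1=M$ and $S_0=M\Lambda$. The remaining class statements follow from (9) and the product rules for those classes.

## 6. Dirac-type operators

The main applications in [G03, Section 5] follow quickly, again without the commutation hypothesis.

Let $D$ be a first-order elliptic differential operator, equal to $\sigma(\partial_y+A+yA_1+A_0)$ on the collar. Here $\sigma$ is a unitary morphism and $A$ is selfadjoint elliptic, both independent of $y$, and $A_j$ is tangential of order $j$. Let $a$ be the principal symbol of $A$, and $N_+$ its positive spectral subspace.

Let $\Pi$ be an orthogonal pseudodifferential projection that is *well posed*: its principal symbol $\pi$ maps $N_+$ bijectively onto $\operatorname{ran}\pi$. Let $D_\Pi$ be $D$ with the condition $\Pi\gamma_0u=0$. By Green's formula and elliptic regularity [S69′], $D_\Pi^*D_\Pi$ is the operator $\mathcal P$ with
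$$P=D^*D,\qquad P'=A^2,\qquad \Pi_1=\Pi,\qquad B=A+A_0|_{y=0}.$$

**Corollary.** (i) *The function $\zeta(s)=\operatorname{Tr}(D_\Pi^*D_\Pi)^{-s}$ is regular at $0$.*

(ii) *Suppose that $D$ acts in a single bundle, and that $\sigma^2=-I$, $\sigma A=-A\sigma$ and $\Pi=-\sigma\Pi^\perp\sigma$. Then $\eta(s)=\operatorname{Tr}D(D_\Pi^*D_\Pi)^{-(s+1)/2}$ has at most a simple pole at $0$. Its residue and the number $\zeta(0)+\dim\ker D_\Pi$ are local. Both are unchanged if $\Pi$ is replaced by another such projection differing from it by an operator of order $\le-n$.*

*Proof.* (i) We check (E) with $\theta=\pi/2$. Let $0\ne u\in\ker\pi$. In an orthonormal eigenbasis of $a$, with eigenvalues $\alpha_i$,
$$\langle(\kappa-a)u,u\rangle=\sum_i\Big(\sqrt{\alpha_i^2+\mu^2}-\alpha_i\Big)|u_i|^2 .$$
If $\mu$ is not real, the coefficients have imaginary parts of one strict sign. If $\mu>0$, they are positive. If $\mu=0$, the sum vanishes only for $u\in N_+$, which well-posedness excludes. So the sum is never zero, (E) holds, and the Theorem applies.

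(ii) For $F=I$ we have $U_0=\frac12\Pi^\perp$, and for $F=D$ we have $U_0=-\frac12\sigma\Pi^\perp$. The average $\frac12(U_0+\sigma U_0\sigma^{-1})$ is then a morphism $\varphi$, equal to $\frac14I$ or $-\frac14\sigma$ respectively. Since $\sigma$ commutes with $A^2$,
$$\operatorname{Tr}U_0(A^2-\lambda)^{-m}=\operatorname{Tr}\varphi(A^2-\lambda)^{-m}.$$
Apply Lemma 3 to both sides, as in Remark 1, and note that $\operatorname{res}\varphi=\operatorname{fp}\varphi=0$. We find that $\operatorname{res}U_0=0$, and that $\operatorname{fp}U_0$ is local and involves only the first $n$ homogeneous terms of $\Pi$.

By (c), $a_0'=0$, and $a_0''$ is local and involves only those same terms of $\Pi$. They are unchanged by a perturbation of order $\le-n$. Finally, (d) gives $\zeta(0)+\dim\ker D_\Pi=a_0''$ for $F=I$, and $\operatorname{Res}_{s=0}\eta=2a_0''/\sqrt\pi$ for $F=D$. ∎

## References

[AV] M. S. Agranovich and M. I. Vishik, *Elliptic problems with a parameter and parabolic problems of general type*, Russian Math. Surveys 19:3 (1964), 53–157.

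[Gr] P. Greiner, *An asymptotic expansion for the heat equation*, Arch. Rational Mech. Anal. 41 (1971), 163–218.

[G96] G. Grubb, *Functional Calculus of Pseudodifferential Boundary Problems*, 2nd ed., Birkhäuser, 1996.

[G99] G. Grubb, *Trace expansions for pseudodifferential boundary problems for Dirac-type operators and more general systems*, Ark. Mat. 37 (1999), 45–86.

[G01] G. Grubb, *A weakly polyhomogeneous calculus for pseudodifferential boundary problems*, J. Funct. Anal. 184 (2001), 19–76.

[G03] G. Grubb, *Spectral boundary conditions for generalizations of Laplace and Dirac operators*, Comm. Math. Phys. 240 (2003), 243–280; arXiv:math/0302286.

[G05] G. Grubb, *Analysis of invariants associated with spectral boundary problems for elliptic operators*, arXiv:math/0406145.

[G06] G. Grubb, *Remarks on nonlocal trace expansion coefficients*, arXiv:math/0510041.

[GS95] G. Grubb and R. T. Seeley, *Weakly parametric pseudodifferential operators and Atiyah–Patodi–Singer boundary problems*, Invent. Math. 121 (1995), 481–529.

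[GS96] G. Grubb and R. T. Seeley, *Zeta and eta functions for Atiyah–Patodi–Singer operators*, J. Geom. Anal. 6 (1996), 31–77.

[Hi] E. J. Hinch, *Perturbation Methods*, Cambridge University Press, 1991.

[Hö] L. Hörmander, *The Analysis of Linear Partial Differential Operators III*, Springer, 1985.

[S69] R. T. Seeley, *The resolvent of an elliptic boundary problem*, and *Analytic extension of the trace associated with elliptic boundary problems*, Amer. J. Math. 91 (1969), 889–920 and 963–983.

[S69′] R. T. Seeley, *Topics in pseudo-differential operators*, in: Pseudo-Differential Operators (C.I.M.E., 1968), Cremonese, 1969.

[Se18] J. Seiler, *Parametric pseudodifferential operators with point-singularity in the covariable*, arXiv:1812.07251.

[Se24] J. Seiler, *Calculus for parametric boundary problems with global projection conditions*, arXiv:2410.12615.

[Sh] M. A. Shubin, *Pseudodifferential Operators and Spectral Theory*, 2nd ed., Springer, 2001.

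[W] M. Wodzicki, *Local invariants of spectral asymmetry*, Invent. Math. 75 (1984), 143–177.
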